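\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Tbb}{{\mathbb{T}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\cW}{{\mathscr W}}
\newcommand{\cY}{{\mathscr Y}}
\newcommand{\one}{1\hskip-3.5pt1}
\newcommand{\csm}{c_{\mathrm{SM}}}
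\newcommand{\cf}{c_{\mathrm{F}}}
\newcommand{\hB}{\widehat B}
\newcommand{\hC}{\widehat C}
\newcommand{\hM}{\widehat M}
\newcommand{\hT}{\widehat T}
\newcommand{\qede}{\hfill$\lrcorner$}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\Res}{Res}

\title[The Chern-Schwartz-MacPherson class of an arbitrary scheme]{An intrinsic
formula for the Chern-Schwartz-MacPherson class of an arbitrary scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Aluffi computes the Chern-Schwartz-MacPherson class of a
subscheme $X$ of a nonsingular variety from the Segre class of an
auxiliary scheme~$\cY$, which depends on the embedding and on a choice
of equations. We dispense with both. For every separated scheme $X$ of
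finite type over an algebraically closed field of characteristic~$0$,
embeddable or not, we express $\csm(X)\in A_*X$ in terms of the
Chern-Fulton class of one canonical scheme: the Grassmannian of
$N$-planes in $TX\oplus\cO^{2N}$, where $TX$ is the Zariski tangent
scheme. The formula holds for all positive $N\ge \dim TX$, and this
bound is sharp.

The formula comes from a reciprocity law. The Chern-Fulton classes of
the schemes of $m$-tuples of tangent vectors depend polynomially
on~$m$, and $\cY$ plays the role of the missing term $m=-1$. Aluffi's
theorem is recovered as a corollary.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{s:intro}

\subsection{}
This paper gives a Segre class formula for the
Chern-Schwartz-MacPherson class that applies to every scheme and uses
neither an ambient variety nor equations. After a short review of the
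problem, the formula is stated in~\S\ref{ss:results}. By a
{\em scheme\/} we mean a separated scheme of finite type over an
algebraically closed field $\Bbbk$ of characteristic~$0$.

\subsection{}
The class $c(TX)\cap[X]$ of a nonsingular variety extends to singular
schemes in several ways. The {\em Chern-Schwartz-MacPherson\/} (CSM)
class $\csm(X)\in A_*X$ is the extension that is compatible with
Euler characteristics (\cite{Mac}); it depends only on the support
of~$X$. The {\em Chern-Fulton\/} class of a closed subscheme $X$ of a
nonsingular variety $V$ is
\[
\cf(X)=c(TV)\cap s(X,V)\quad.
\]
It is independent of $V$ (\cite[Example~4.2.6]{Ful}), so it is the
intrinsic form of the Segre class $s(X,V)$. It is sensitive to the
scheme structure, and can be computed from equations by standard
methods. The problem, posed in~\cite[\S4.1]{A05}, is to compute the
first class by means of the second, applied to a suitable auxiliary
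scheme.

\subsection{}\label{ss:history}
For hypersurfaces this was done by Aluffi in~\cite{A99}, using the
singularity subscheme, and Fullwood treated certain complete
intersections in~\cite{Fw}. In~\cite{A19}, Aluffi dealt with the
zero-scheme $\iota:X\hookrightarrow V$ of any section $s$ of a vector
bundle $E$ on a nonsingular variety. Let
$\cY\subseteq\cV=\Pbb(E^\vee)$ be the scheme of linear relations among
the differentials of the components of $s$ at points of~$X$; it is the
singularity subscheme of a hypersurface studied in~\cite{CMS,CCMS}.
With notation recalled in~\S\ref{ss:schemes}, \cite[Theorem~2.5]{A19}
is the image under $\iota_*$ of the identity
\begin{equation}\label{eq:aluffi}
\csm(X)-\frac{c(TV)}{c(E)}\cap \Zbb(s)=
c(TV)\cap\pi_*\left(\frac{c(E^\vee\otimes\cO(1))}{c(\cO(1))}\cap
\left(s(\cY,\cV)^\vee\otimes\cO(1)\right)\right),
\end{equation}
where $\Zbb(s)$ is the localized top Chern class. The strongest result
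known to us is Aluffi's recent~\cite{A26}, which proves this identity
in $A_*X$ over $\Cbb$ and lifts it to characteristic cycles.

All these results assume that $X$ is embeddable in a nonsingular
variety. This excludes, for instance, every complete variety of
positive dimension with trivial Picard group. Further, the scheme
$\cY$ is attached to the triple $(V,E,s)$ rather than to $X$: even its
dimension changes with the equations.

\subsection{}\label{ss:results}
We use instead the {\em tangent scheme\/} $TX=\Spec\Sym\Omega_X$, whose
fibers are the Zariski tangent spaces of $X$. Below, $\Gr_k$ and
$\Pbb$ parametrize $k$-planes and lines in the fibers, $S$ is the
tautological subbundle, $h=c_1(\cO(1))$, and $\pi$ is the projection
to~$X$. Exponents on bundles denote direct sums, and $\gamma_j$ is the
$j$-dimensional component of a class~$\gamma$. The Chern-Fulton class
has a unique extension to all schemes that is compatible with smooth
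pull-backs (Proposition~\ref{prop:fulton}), and we use this extension.

\begin{theorem}\label{thm:grass}
Let $X$ be any scheme, and let $N\ge\max(1,\dim TX)$. Set
\[
\cG=\Gr_N(TX\oplus\cO^{2N})\quad,\quad
\beta=\frac{c(S\otimes S^\vee)}{c(S^\vee)^N}\cap\cf(\cG)\quad.
\]
Then, in $A_*X$,
\begin{equation}\label{eq:grass}
\csm(X)=\pi_*\bigg(c(S)\cap\sum_{j=0}^N\binom{2N}{N-j}\beta_j\bigg)\quad.
\end{equation}
\end{theorem}

If $X$ does lie in a nonsingular variety $V$, then $\beta$ is given by
an ordinary Segre class:
\[
\beta=c(TV)\,c(TV\otimes S^\vee)\,c(S^\vee)^N\cap
s\big(\cG,\Gr_N(TV\oplus\cO^{2N})\big)\quad.
\]
The mechanism behind~\eqref{eq:grass} is easier to see in the following
companion statement, which uses several projective schemes in place of
one Grassmannian.

\begin{theorem}\label{thm:poly}
Let $X$ be any scheme, and let $N\ge\max(1,\dim TX)$. For $m\ge 0$ set
\[
\cP_{m,N}=\Pbb(TX^m\oplus\cO^N)\quad,\quad
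\sigma(m)=\pi_*\left(\frac 1{1-h}\cap\cf(\cP_{m,N})_{N-1}\right)\in A_*X\quad.
\]
Then $\sigma(m)$ is a polynomial in $m$ of degree at most $N$, and its
value at $m=-1$ is the CSM class of $X$. That is,
\begin{equation}\label{eq:poly}
\csm(X)=\sum_{m=0}^N(-1)^m\binom{N+1}{m+1}\sigma(m)\quad.
\end{equation}
\end{theorem}

In an ambient variety of dimension $n$, one can make do with $n$
tangent vectors.

\begin{theorem}\label{thm:emb}
Let $X\subsetneq V$ be a closed subscheme of a nonsingular variety of
dimension~$n$, and let $\cV_m=\Pbb(TV^m\oplus\cO^n)$. Then, in $A_*X$,
\[
\csm(X)=\sum_{m=0}^n(-1)^m\binom{n+1}{m+1}\,\pi_*\left(\frac 1{1-h}\cap
\left((1+h)^{n(m+1)}\cap s(\cP_{m,n},\cV_m)\right)_{n-1}\right).
\]
\end{theorem}

The ranges in these statements are optimal. For every $N\ge 1$,
formulas~\eqref{eq:grass} and~\eqref{eq:poly} fail for some scheme with
$\dim TX=N+1$ (Proposition~\ref{prop:sharpN}). With fewer than $n$
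tangent vectors, the images of these Segre classes in the ambient
bundles do not even determine the Euler characteristic of a
hypersurface of $\Pbb^n$ (Proposition~\ref{prop:sharpm}).

\subsection{}\label{ss:exa}
The smallest singular example can be done by hand. Let
$X\subseteq\Abb^1$ be defined by $x^d=0$, with $d\ge 2$. Then
$\dim TX=1$, and we take $N=1$. If $v$ is the coordinate on the tangent
line, then $\Pbb(TX\oplus\cO^a)\subseteq\Abb^1\times\Pbb^a$ has ideal
\[
(x^d,\,d\,x^{d-1}v)=x^{d-1}(x,v)\quad.
\]
By residual intersection (\cite[Proposition~9.2]{Ful}), its Segre class is
\[
(d-1)[\Pbb^a]+(1+h)^{-1}\cap[\Pbb^{a-1}]\quad.
\]
For $a=2$ we find $\beta=(d-1)[\Pbb^2]+(2d-1)[\Pbb^1]+d[\Pbb^0]$,
and~\eqref{eq:grass} reads
\[
\csm(X)=\pi_*\big((1-h)\cap(\beta_1+2\beta_0)\big)=-(2d-1)+2d=1\quad.
\]
For $a=1$ we find $\sigma(1)=2d-1$. As $\sigma(0)=\cf(X)=d$, we have
$\sigma(m)=d+(d-1)m$, and again $\sigma(-1)=1$.

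The example also shows that the characteristic must be $0$. If $d$ is
the characteristic, then $TX=X\times\Abb^1$ and both formulas
return~$0$.

\subsection{}
In~\S\ref{s:stat} we state the main result, Theorem~\ref{thm:main}. It
organizes the Chern-Fulton classes of all the schemes $\cP_{m,N}$ into
rational functions $\Phi_m(u)$, and asserts that the function
$\Phi_{-1}(u)$ obtained by interpolation computes both $\csm(X)$ and the
push-forwards of the classes of all the schemes~$\cY$.
Theorem~\ref{thm:poly} follows at once. The proof occupies
\S\ref{s:proof}, where we also obtain Theorems~\ref{thm:grass}
and~\ref{thm:emb} and identity~\eqref{eq:aluffi}. Sharpness is
discussed in~\S\ref{s:sharp}.

The proof does not use the formulas of \cite{A99,A19,A26}, but it
borrows several ideas. Evaluating a polynomial family of Chern-Fulton
classes at $-1$ is an idea of Aluffi (\cite{A94}), who applied it to
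thickenings of a hypersurface along its singularity subscheme. Our link
with the CSM class is provided by the specialization theorems of
Verdier and Sabbah (\cite{Ver,Sab}). Sch\"urmann applied Verdier's
specialization to Milnor classes in~\cite{Sch}, and the equivariant
intersection of a characteristic cycle with the zero section is used
in~\cite{AMSS}. The reduction to embeddable schemes is a variant of
Jouanolou's device (\cite{Jou}; see~\cite{GK} for another extension to
separated schemes), and rests on a theorem from~\cite{AHHR}.

\subsection{}
Our identities hold in the integral Chow group of $X$. We do not give a
version at the level of characteristic cycles, and we make no claim
that the new formulas are faster to evaluate than~\eqref{eq:aluffi}
when equations are at hand.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Statement}\label{s:stat}

\subsection{Preliminaries}\label{ss:prelim}
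A scheme is {\em embeddable\/} if it is a closed subscheme of a
nonsingular variety. Smooth morphisms have constant relative dimension,
and pull-backs of bundles are usually omitted from the notation.

We write $c_*$ for MacPherson's transformation from constructible
functions to Chow groups (\cite{Mac}; see~\cite{Ken,A06} for the present
generality). It commutes with proper push-forward, and sends the local
Euler obstruction $\mathrm{Eu}_Z$ of a subvariety $Z$ to the
Chern-Mather class of~$Z$. By definition $\csm(X)=c_*(\one_X)$. If
$g:U\to X$ is smooth, with relative tangent bundle $T_g$, then
(\cite[Theorem~2.2]{Yok})
\begin{equation}\label{eq:VRR}
\csm(U)=c(T_g)\cap g^*\csm(X)\quad.
\end{equation}
The same rule characterizes the Chern-Fulton class.

\begin{prop}\label{prop:fulton}
There is a unique assignment of a class $\cf(X)\in A_*X$ to every scheme
$X$ which agrees with Fulton's for embeddable schemes and satisfies
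$\cf(U)=c(T_g)\cap g^*\cf(X)$ for every smooth morphism $g:U\to X$.
\end{prop}

This is proved in~\S\ref{ss:reduction}.

For a vector bundle $B$ of rank $b$ and a variable $z$, put
\[
e_z(B)=z^b+c_1(B)z^{b-1}+\cdots+c_b(B)\quad.
\]
Thus $e_1(B)=c(B)$ and $e_z(B^\vee)=(-1)^be_{-z}(B)$. Chern classes are
nilpotent, so $e_z(B)^{-1}$ is a Laurent polynomial in $z$.

Let $p:\Gr_k(B)\to Y$ be a Grassmann bundle, and let
$g(u_1,\dots,u_k)$ be a symmetric power series with integer
coefficients. We also write $g$ for its value on the Chern roots
of~$S^\vee$. Then for $\gamma\in A_*Y$,
\begin{equation}\label{eq:gysin}
p_*(g\cap p^*\gamma)=\Res\bigg(g\,\Delta\prod_{a=1}^k e_{u_a}(B)^{-1}\bigg)
\cap\gamma\quad,\quad \Delta=\prod_{a<b}u_a(u_b-u_a)\quad,
\end{equation}
where $\Res$ is the coefficient of $(u_1\cdots u_k)^{-1}$
(cf.~\cite{DP}). For $k=1$ this is the definition of Segre classes. In
general, iterate that case along the bundle of flags
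$S_1\subset\cdots\subset S_k\subseteq B$, from which
$\prod_a u_a^{k-a}$ pushes forward to~$1$ on $\Gr_k(B)$. The formula
remains true for $k>\rk B$, as one sees by applying it to
$B\oplus\cO^k$ and $g\cdot(u_1\cdots u_k)^k$.

Finally, let
\[
R=\Zbb[u,u^{-1},(1+u)^{-1}]\quad,\quad q=q(u)=\frac{1+u}u\quad.
\]
An element of $A_*X\otimes R$ has Laurent expansions at $u=0$ and at
$u=\infty$. Either expansion determines the element, and for a Laurent
polynomial they coincide. We write $[u^j]$ for the coefficient of $u^j$
in the expansion {\em at infinity.} A function $\Zbb\to A_*X$ is a
{\em polynomial of degree $\le i$\/} if it is a combination of
$\binom m0,\dots,\binom mi$ with coefficients in $A_*X$.

\subsection{The schemes $\cG$, $\cP$, and $\cY$}\label{ss:schemes}

\begin{defin}
For $k\ge 1$ and $m,N\ge 0$, let $\cG_{k,m,N}=\Gr_k(TX^m\oplus\cO^N)$ be
the Grassmann scheme of locally free quotients of rank~$k$ of
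$\Omega_X^{\oplus m}\oplus\cO_X^{\oplus N}$. The dual of the universal
quotient is denoted $S$. We set $\cP_{m,N}=\cG_{1,m,N}$.
\qede\end{defin}

These schemes are proper over $X$. Suppose that $X$ is the zero-scheme
of a section $s$ of a vector bundle $E$ on a nonsingular variety~$V$;
every embeddable scheme has this form (\cite[B.8.2]{Ful}). Then $TX$ is
the kernel of $ds:TV|_X\to E|_X$. If $s=(f_0,\dots,f_r)$ locally, then
$\cP_{m,N}$ is defined in $\Pbb(TV^m\oplus\cO^N)$ by
\[
f_i=0\quad,\quad \sum_j\frac{\partial f_i}{\partial x_j}\,v^{(a)}_j=0
\qquad(0\le i\le r,\ 1\le a\le m)\quad.
\]
Aluffi's scheme $\cY\subseteq\cV=\Pbb(E^\vee)$ is defined by the
transposed equations
\[
f_i=0\quad,\quad \sum_i y_i\,\frac{\partial f_i}{\partial x_j}=0\quad.
\]
Let $s^{(i)}$ be the component of $s(\cY,\cV)$ of codimension $i$
in~$\cV$. The class in~\eqref{eq:aluffi} is
\[
s(\cY,\cV)^\vee\otimes\cO(1)=\sum_i(-1-h)^{-i}\cap s^{(i)}\quad.
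\]

\subsection{The main theorem}\label{ss:main}
Let $\epsilon$ be the largest dimension of a Zariski tangent space
of~$X$. Note that $\dim TX\ge\max(\epsilon,2\dim X)$.

\begin{theorem}\label{thm:main}
Let $X$ be any scheme. There is a unique family of elements
$\Phi_m(u)\in A_*X\otimes R$, $m\in\Zbb$, with the following two
properties.
\begin{itemize}
\item[(a)] For all $m,N,j\ge 0$,
\[
\pi_*\big(h^j\cap\cf(\cP_{m,N})\big)=\Res_{u=0}\ u^jq^N\Phi_m(u)\quad.
\]
\item[(b)] The expansion of $\Phi_m$ at infinity is a power series in
$u^{-1}$, and $[u^{-i}]\Phi_m$ is a polynomial in $m$ of degree $\le i$.
\end{itemize}
This family also satisfies the following.
\begin{itemize}
\item[(c)] $q^N\Phi_m$ is a polynomial in $u^{-1}$ if $m\ge 0$ and
$N\ge\epsilon$, and also if $m=-1$ and $N\ge\dim TX$.
\item[(d)] For every $d$, the expansion at $u=0$ of the $d$-dimensional
component of $\Phi_{-1}$ is
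\[
\csm(X)_d\,u^d+O(u^{d+1})\quad.
\]
\item[(e)] If $X$ is the zero-scheme of a section of a vector bundle
$E$ on a nonsingular variety~$V$, then for all $j\ge 0$
\[
\pi_*\big(h^j\cap\cf(\cY)\big)=\Res_{z=0}\ z^j\,
\frac{e_{1+z}(E^\vee)\,e_z(T^*V)}{e_z(E^\vee)\,e_{1+z}(T^*V)}
\cap\Phi_{-1}(-1-z)\quad.
\]
\end{itemize}
\end{theorem}

Part~(e) is the reciprocity law. It shows that the classes obtained
from $\cY$ depend on the presentation $(V,E,s)$ only through the ranks
and Chern classes of $TV|_X$ and $E|_X$.

\begin{corol}[Aluffi]\label{cor:aluffi}
Identity~\eqref{eq:aluffi} holds in $A_*X$.
\end{corol}

We derive this in~\S\ref{ss:aluffi}. Theorem~\ref{thm:poly} can be
derived right away.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By~(c), $q^N\Phi_m$ is a Laurent polynomial for every $m\ge -1$, so its
coefficients may be read from either expansion. Since
$q^N=u^{-N}(1+u)^N$, part~(d) gives
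\begin{equation}\label{eq:coef}
\csm(X)_d=[u^{d-N}]\,(q^N\Phi_{-1})_d\quad.
\end{equation}
The hypothesis implies $\dim X\le N-1$. For $d\le\dim X$ and $m\ge 0$,
part~(a) with $j=N-1-d$ gives
\[
\sigma(m)_d=[u^{d-N}]\,(q^N\Phi_m)_d\quad.
\]
By~(b) the right-hand side is a polynomial in $m\in\Zbb$ of degree
$\le N-d$, and by~\eqref{eq:coef} its value at $-1$ is $\csm(X)_d$.
Formula~\eqref{eq:poly} says that the $(N+1)$-st difference of this
polynomial vanishes.
\end{proof}

\begin{example}
If $X$ is nonsingular, the Euler sequence and~\eqref{eq:gysin} show that
\[
\Phi_m(u)=\left(\frac{e_{1+u}(TX)}{e_u(TX)}\right)^m c(TX)\cap[X]\quad.
\]
In $\Phi_{-1}$, the factor $c(TX)$ inherited from the Chern-Fulton class
cancels at $u=0$, and the class in~(d) is contributed by $e_u(TX)$. For
a nonsingular curve and $N=2$,
\[
\sigma(m)=(m+2)[X]+\left(\binom{m+2}2-m\right)c_1(TX)\cap[X]\quad,
\]
which does take the value $c(TX)\cap[X]$ at $m=-1$.
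\qede\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof}\label{s:proof}

\subsection{}
In~\S\ref{ss:reduction} we find an embeddable scheme $W$, smooth over
$X$, whose Chow group contains that of~$X$. In~\S\ref{ss:nash} we follow
the tangent bundle of an ambient variety through the deformation to the
normal cone of $W$, and localize the result to the fixed locus $F$ of a
torus action. The data on $F$ compute all the Segre classes we need
(\S\ref{ss:segre}), and they also compute the CSM class
(\S\ref{ss:csm}). The theorems follow by comparing the two computations
(\S\S\ref{ss:end}--\ref{ss:aluffi}).

\subsection{Reduction to embeddable schemes}\label{ss:reduction}
We use the following case of \cite[Theorem~1.2]{AHHR}: {\em if $Z_0$ is
an affine closed subscheme of a scheme $Y$, there is an \'etale morphism
$W\to Y$, with $W$ affine, which is an isomorphism over $Z_0$.}

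\begin{lemma}\label{lem:retract}
For every scheme $X$ there are an integer $\ell$, an affine scheme $W$,
and an \'etale morphism $W\to X\times\Abb^\ell$ with the following
property. Let $f$ denote the projection $W\to X$ and its base changes.
For every $Y\to X$ there is a homomorphism
\[
\rho:A_*(Y\times_XW)\to A_{*-\ell}\,Y
\]
such that $\rho f^*=\mathrm{id}$, and these homomorphisms commute with
flat pull-back in $Y$.
\end{lemma}

\begin{proof}
Choose an envelope $X'\to X$ with $X'$ quasi-projective
(\cite[Lemma~18.3]{Ful}), and a torsor $J\to X'$ under a vector bundle
with $J$ affine (\cite[Lemme~1.5]{Jou}). As $X$ is separated,
$J_2=J\times_XJ$ is affine; let $p_0,p_1:J_2\to J$ be the projections.
Glue $J_2\times\Abb^1$ to $J$ along the maps $p_i:J_2\times\{i\}\to J$,
$i=0,1$. The push-out $Z$ exists and is the spectrum of the
corresponding fiber product of rings (\cite[Th\'eor\`eme~5.1]{Fer}), and
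it maps to~$X$.

Although $Z$ need not be of finite type, $Z\to X$ factors through an
affine scheme $Z_0$ of finite type. Embed $Z_0$ in some $\Abb^\ell$.
Then $Z_0\to X\times\Abb^\ell$ is a closed embedding, and the theorem
quoted above gives an affine $W$, \'etale over $X\times\Abb^\ell$,
through which $Z\to X$ factors. We obtain $X$-morphisms
\[
\tau:J\to W\quad,\quad H:J_2\times\Abb^1\to W\quad,\quad
H|_{J_2\times\{i\}}=\tau p_i\quad.
\]

The graph of any $X$-morphism $\lambda:U\to W$ is a section of the smooth
morphism $U\times_XW\to U$, so it has a Gysin homomorphism
$\lambda^!:A_*(U\times_XW)\to A_{*-\ell}U$. This is a left inverse of
$f^*$, and it commutes with flat pull-back and proper push-forward along
morphisms $U'\to U$ (\cite[Theorem~6.2, Proposition~6.5]{Ful}).

Given $Y\to X$, let $Y'=Y\times_XX'$ and $Y''=Y'\times_YY'$, with
projections again denoted $p_0,p_1$. The morphisms $Y\times_XJ\to Y'$
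and $Y\times_XJ_2\to Y''$ are torsors under vector bundles. Hence they
and their base changes induce isomorphisms of Chow groups
(\cite[Theorem~8.3]{Gil}). Through these isomorphisms we get
\[
\tau^!:A_*(Y'\times_XW)\to A_{*-\ell}Y'\quad,\quad
(\tau p_i)^!:A_*(Y''\times_XW)\to A_{*-\ell}Y''\quad.
\]
The map $(\tau p_i)^!$ can be computed on the pull-back of $J$ to $Y''$
through $p_i$, which is proper over $Y\times_XJ$. Therefore
$p_{i*}(\tau p_i)^!=\tau^!p_{i*}$. Further, $(\tau p_0)^!\gamma$ and
$(\tau p_1)^!\gamma$ are the restrictions to $0$ and $1$ of the class
$H^!(\gamma\times[\Abb^1])$, so they are equal. It follows that $\tau^!$
sends the image of $p_{0*}-p_{1*}$ into the image of $p_{0*}-p_{1*}$.

Since $Y'\to Y$ is an envelope, the sequence
\[
A_*Y''\xrightarrow{\ p_{0*}-p_{1*}\ }A_*Y'\longrightarrow A_*Y\longrightarrow 0
\]
is exact (\cite[Theorem~1.8]{Kim}), and so is the analogous sequence for
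$Y\times_XW$. Thus $\tau^!$ descends to a homomorphism $\rho$, which
inherits the stated properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fulton}]
First let $g:U\to X$ be smooth, with $X\subseteq V$ and $U\subseteq V'$
embeddable. The graph $U\subseteq X\times V'$ is a regular embedding,
with normal bundle $TV'/T_g$. Local equations for it lift to equations
of a subscheme of $V\times V'$ that is smooth over $V$ along $U$. This
gives an exact sequence of cones
\[
0\to TV'/T_g\to C_U(V\times V')\to g^*C_XV\to 0\quad.
\]
By~\cite[Example~4.1.6]{Ful}, $g^*s(X,V)=c(TV'/T_g)\cap s(U,V\times V')$.
So the pull-back rule holds for embeddable schemes.

For arbitrary $X$, take $f:W\to X$ and $\rho$ as in
Lemma~\ref{lem:retract}. Since $T_f$ is trivial, the only possible
definition is $\cf(X)=\rho(\cf(W))$. Let $g:U\to X$ be smooth, with $U$
embeddable. Then $U\times_XW$ is closed in $U\times W$, hence
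embeddable. Computing its class through the two projections gives
\[
g^*\cf(W)=f^*\big(c(T_g)^{-1}\cap\cf(U)\big)\quad,
\]
and applying $\rho$ gives $g^*\cf(X)=c(T_g)^{-1}\cap\cf(U)$.

Thus the rule holds whenever the source is embeddable. As $f^*$ is
injective, this property determines $\cf(X)$; in particular the class is
independent of $W$ and $\rho$, and is Fulton's if $X$ is embeddable.
Finally, for any smooth $g:U\to X$, the class $c(T_g)\cap g^*\cf(X)$ has
the property that determines $\cf(U)$.
\end{proof}

For the rest of this section we fix a {\em model\/} of $X$, consisting of
\begin{itemize}
\item an \'etale morphism $W\to X\times\Abb^\ell$, with projection
$f:W\to X$, and a left inverse $\rho:A_*W\to A_{*-\ell}X$ of $f^*$;
\item a presentation of $W$ as the zero-scheme of a section $s$ of a
vector bundle $E$ on a nonsingular variety $V$, of dimension $n$.
\end{itemize}
Models exist by Lemma~\ref{lem:retract}. Note that
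$TW=f^*TX\oplus\cO^\ell$. If $X$ is embeddable we may take $W=X$,
$\ell=0$, and $\rho=\mathrm{id}$.

\subsection{The limit of the tangent bundle}\label{ss:nash}
Let $\Tbb=\mathbb G_m$, let $\chi$ be its representation of weight one,
and let $w=c_1(\chi)$. We use equivariant Chow groups (\cite{EG}), with
$w$ inverted unless stated otherwise. For the trivial action on $Y$ this
group is $A_*Y[w^{\pm1}]$.

Let $B$ be a vector bundle on $Y$, scaled by $\Tbb$. By the
self-intersection formula, push-forward along the zero section is an
isomorphism of these groups, and we use it to identify them. The flat
pull-back of $\gamma\in A_*Y$ to $B$ is then identified with
$e_w(B)^{-1}\cap\gamma$. For a cone $C\subseteq B$ of pure dimension~$a$
we get
\begin{equation}\label{eq:cone}
[C]=\sum_i s(C)_i\,w^{i-a}\quad.
\end{equation}
Indeed, the bundle $\cO(-1)$ on $\Pbb(C\oplus\cO)$ maps properly and
birationally onto $C\oplus\cO$. So $[C\oplus\cO]$ is the push-forward of
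$(w-h)^{-1}\cap[\Pbb(C\oplus\cO)]$, while $[C]=w[C\oplus\cO]$.

Let $M\subseteq E\times\Abb^1$ be the closure of
$\{(t^{-1}s(x),t)\ :\ x\in V,\ t\ne 0\}$. This is the deformation to the
normal cone:
\[
M=\Spec\cO_V[t,t^{-1}\cI_W]\quad,
\]
and its fiber over $t=0$ is $C=C_WV\subseteq E|_W$
(\cite[Remark~5.1.1]{Ful}). The torus acts by scaling $E$, and with
weight $-1$ on $\Abb^1$.

Write $TE$ for the tangent bundle of the total space of $E$; it is an
extension of $TV$ by $E\otimes\chi$. Let
$\hM\subseteq\Gr_n(TE)\times\Abb^1$ be the closure of the set of tangent
spaces to the fibers $M_t$, $t\ne 0$. Let $\hT\subseteq TE$ be the
tautological bundle on $\hM$, and let $\hC\subseteq\hM$ be the divisor
$t=0$. The projection $\mu:\hM\to M$ is proper, birational, and
equivariant. Over $t\ne 0$, in a local trivialization of~$E$, the bundle
$\hT$ is the graph of $t^{-1}ds:TV\to E$.

Let $F\subseteq\hC$ be the fixed locus, with its reduced structure. It
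lies over the zero section, so there is a proper morphism $\nu:F\to W$.
The weight decomposition of $\hT$ on $F$ is
\[
\hT|_F=K\oplus(Q\otimes\chi)\quad,\quad K\subseteq TV\quad,\quad Q\subseteq E\quad.
\]
Put $\kappa=\rk K$, so that $\rk Q=n-\kappa$. The rank $\kappa$ is
locally constant, and formulas involving it are to be read on each
connected component of $F$.

A point of $\hC$ fixed by one nontrivial element of $\Tbb$ lies over the
zero section and corresponds to a subspace of $T_xV\oplus E_x$ that is a
sum of weight spaces, so it is in~$F$. Hence $\Tbb$ acts freely on
$\hC\smallsetminus F$, and $w$ is nilpotent there. By excision, $[\hC]$
is the push-forward of a class
\[
\alpha(w)=\sum_j\alpha_jw^{j-n}\quad,\quad\alpha_j\in A_jF\quad.
\]
We fix such a class, and set $\alpha=\alpha(1)\in A_*F$.

The next lemma is the source of the bounds on $N$.

\begin{lemma}\label{lem:bounds}
With notation as above:
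\begin{itemize}
\item[(i)] $\kappa\ge\ell$ and $\dim F\le\epsilon+\ell$;
\item[(ii)] $c_i(Q-TV)$ acts as zero on $A_*F$ wherever
$i+\kappa-\ell>\dim TX$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The variety $\hM$ is the closure of $M|_{t\ne 0}$ in the Grassmann
scheme of rank~$n$ quotients of $\Omega_{M/\Abb^1}$. So $\hM$, $\hT$ and
the torus action depend only on the pair $W\subseteq V$, and commute
with \'etale base change on $V$. \'Etale locally at any point, this pair
is isomorphic to
\[
U\times\Abb^\ell\times\{0\}\ \subseteq\ V_0\times\Abb^\ell\times\Abb^b\quad,
\]
with $U$ open in $X$ and $V_0$ nonsingular of dimension $\le\epsilon$.
For such a pair, $\hC$ is the product of the corresponding scheme
$\hC_0$ for $U\subseteq V_0$ with $\Abb^\ell\times\Abb^b$, and $\hT$ is
the corresponding direct sum. The torus acts trivially on $\Abb^\ell$
and by scaling on $\Abb^b$. Thus $K$ contains $T\Abb^\ell$, and
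$F\subseteq\hC_0\times\Abb^\ell\times\{0\}$. As $\dim\hC_0=\dim V_0$,
both claims follow.

(ii) In a local trivialization of $E$, the vector $(tv,ds(v))$ lies in
$\hT$ for every $v\in TV$. This holds for $t\ne 0$, hence on all
of~$\hM$. Setting $t=0$, we see that $ds$ maps $TV|_F$ into $Q$.

Let $p:\Pbb(TV|_F)\to F$ be the projection. The composition
$\cO(-1)\to TV\to Q$ is a section of $Q\otimes\cO(1)$ with zero-scheme
$D=\Pbb(TW)\times_WF$. For $\gamma\in A_*F$ and $i+\kappa\ge 1$,
\eqref{eq:gysin} gives
\[
c_i(Q-TV)\cap\gamma=p_*\big(h^{i+\kappa-1}\,e_h(Q)\cap p^*\gamma\big)\quad.
\]
Here $e_h(Q)$ is the top Chern class of $Q\otimes\cO(1)$, so
$e_h(Q)\cap p^*\gamma$ comes from $A_*D$.

On $D$, the bundle $\cO(1)$ is pulled back from $\Pbb(TX\oplus\cO^\ell)$,
which has dimension less than $\dim TX+\ell$. Capping a subvariety of
$D$ with $h$ gives a combination of subvarieties whose images in
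$\Pbb(TX\oplus\cO^\ell)$ have smaller dimension. So $h^a$ kills $A_*D$
for $a\ge\dim TX+\ell$, and (ii) follows.
\end{proof}

\subsection{Segre classes}\label{ss:segre}
The schemes $\cG_{k,m,N}$ and $\cY$ can be treated together. Consider an
equivariant exact sequence of vector bundles
\[
0\to B_1\otimes\chi\to B\to B_0\to 0
\]
on the total space of $E$, where $B_0$ and $B_1$ come from $V$, and an
equivariant subbundle $\hB$ of $B|_{\hM}$. Assume that locally on $V$
there are an equivariant splitting of the sequence and a map
$\delta:B_0\to B_1$ such that $\hB$ is the graph of $t^{-1}\delta$ over
$t\ne 0$. Let $\cV=\Gr_k(B_0)$, and let $\cG\subseteq\cV$ be a subscheme
given locally by $s=0$, $\delta|_S=0$. On $F$ we have the weight
decomposition $\hB=\hB_0\oplus(\hB_1\otimes\chi)$.

\begin{lemma}\label{lem:segre}
Let $p:\Gr_k(\hB_0)\to F$ be the projection. The inclusion
$\hB_0\subseteq B_0$ induces a proper morphism
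$\jmath:\Gr_k(\hB_0)\to\cG$, and
\[
s(\cG,\cV)=\jmath_*\big(c(S^\vee\otimes\hB_1)^{-1}\cap p^*\alpha\big)\quad.
\]
\end{lemma}

\begin{proof}
Let $\cW\subseteq\Gr_k(B)$ be the open set of subspaces that inject into
$B_0$. Locally on~$V$, it is the total space of the bundle
$E\oplus\Hom(S,B_1)$ over $\cV$, scaled by $\Tbb$. Over $t\ne 0$,
$\Gr_k(\hB)$ is the graph of the section $t^{-1}(s,\delta|_S)$ of this
bundle. Its closure in $\cW\times\Abb^1$ is therefore
\[
\cM=\Spec\cO_\cV[t,t^{-1}\cI_\cG]\quad,
\]
whose fiber over $t=0$ is the normal cone $C_\cG\cV$, with its scaling
action.

The morphism $\Gr_k(\hB)\to\Gr_k(B)\times\Abb^1$ is proper. Let
$\widehat\cM$ be the inverse image of $\cW\times\Abb^1$. Then
$\widehat\cM\to\cM$ is proper and birational, so $[C_\cG\cV]$ is the
push-forward of the divisor $t=0$ of $\widehat\cM$. Since $\widehat\cM$
is open in a Grassmann bundle over $\hM$, this divisor is the flat
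pull-back of $[\hC]$. Hence $[C_\cG\cV]$ is the push-forward of the
pull-back of $\alpha(w)$ to $\widehat\cM|_F$.

Now $\widehat\cM|_F$ consists of the subspaces of $\hB_0\oplus\hB_1$ that
inject into $\hB_0$. It is the vector bundle $S^\vee\otimes\hB_1$ over
$\Gr_k(\hB_0)$, scaled by $\Tbb$. Its zero section is fixed, so it maps
to the vertex $\cG$ of $C_\cG\cV$; this is the morphism $\jmath$.
Therefore
\[
[C_\cG\cV]=\jmath_*\big(e_w(S^\vee\otimes\hB_1)^{-1}\cap p^*\alpha(w)\big)\quad.
\]
Embed the cone in a vector bundle, compare with~\eqref{eq:cone}, and set
$w=1$.
\end{proof}

For a polynomial $\gamma$ in Chern classes of bundles on $F$, define
\[
\langle\gamma\rangle=\rho\,\nu_*\big(c(TV)\,\gamma\cap\alpha\big)\in A_*X\quad,
\]
and extend this linearly to coefficients that are rational functions.
Let
\begin{equation}\label{eq:psi}
\psi(u)=\frac{q^{-\ell}\,e_{1+u}(TV)}{e_u(K)\,e_{1+u}(Q)}
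=\sum_{i,j\ge 0}c_i(TV-Q)\,c_j(-K)\,q^{\kappa-\ell-i}\,u^{-i-j}\quad.
\end{equation}

\begin{prop}\label{prop:master}
For $k\ge 1$, $m,N\ge 0$, and every symmetric power series $g$ in $k$
variables,
\[
\pi_*\big(g\,c(S\otimes S^\vee)\cap\cf(\cG_{k,m,N})\big)=
\Res\bigg(g\,\Delta\,\Big\langle\prod_{a=1}^kq(u_a)^N\psi(u_a)^m\Big\rangle\bigg)\quad,
\]
where the right-hand side is expanded at $u_1=\cdots=u_k=0$.
\end{prop}

\begin{proof}
Assume first that $N'=N-m\ell\ge 0$. Then
\[
\cG:=\cG_{k,m,N}\times_XW=\Gr_k(TW^m\oplus\cO^{N'})\ \subseteq\
\cV:=\Gr_k(TV^m\oplus\cO^{N'})\quad,
\]
and $f^*\cf(\cG_{k,m,N})=c(T\cV)\cap s(\cG,\cV)$ by
Proposition~\ref{prop:fulton}. If $u_1,\dots,u_k$ are the Chern roots
of~$S^\vee$, then
\[
c(S\otimes S^\vee)\,c(T\cV)=c(TV)\prod_ae_{1+u_a}(TV)^m(1+u_a)^{N'}\quad.
\]
Apply Lemma~\ref{lem:segre} to $B=TE^m\oplus\cO^{N'}$ and
$\hB=\hT^m\oplus\cO^{N'}$. Here $\hB_0=K^m\oplus\cO^{N'}$ and
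$\hB_1=Q^m$. Push forward to $F$ by~\eqref{eq:gysin}. Each variable
$u=u_a$ contributes the factor
\[
\frac{e_{1+u}(TV)^m(1+u)^{N'}}{e_{1+u}(Q)^m\,e_u(K)^m\,u^{N'}}=q^N\psi^m\quad.
\]
Pushing on to $W$ gives $f^*$ of the left-hand side of the statement,
and applying $\rho$ proves this case.

The general case follows by descending induction on $N$. The last
coordinate is a section of $S^\vee$ on $\cG_{k,m,N+1}$, with zero-scheme
$\cG_{k,m,N}$. The subspaces that inject into $TX^m\oplus\cO^N$ form an
open neighborhood of this zero-scheme. This neighborhood is the total
space of $S^\vee$ over $\cG_{k,m,N}$, and on it the section is the
tautological one. By Proposition~\ref{prop:fulton}, the class
$c_k(S^\vee)\cap\cf(\cG_{k,m,N+1})$ is then the push-forward of
$c(S^\vee)\cap\cf(\cG_{k,m,N})$. So the formula for $N$ and $g$ is the
formula for $N+1$ and $g\prod_aq(u_a)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:poles}
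If $m\ge 0$ and $N\ge\epsilon$, then
$\langle\prod_aq(u_a)^N\psi(u_a)^m\rangle$ is a polynomial in
$u_1^{-1},\dots,u_k^{-1}$. If $N\ge\dim TX$, then
$\langle q^N\psi^{-1}\rangle$ is a polynomial in $u^{-1}$.
\end{lemma}

\begin{proof}
Since $q=1+u^{-1}$, it suffices to show that no negative power of $q$
survives. The homomorphism $\rho$ kills classes of dimension $<\ell$. By
Lemma~\ref{lem:bounds}(i), it follows that $\langle\gamma\rangle=0$ if
$\gamma$ is homogeneous of degree $>\epsilon$. Expand the product
using~\eqref{eq:psi}. In each term of degree $\le\epsilon$, the exponent
of $q(u_a)$ is at least $N+m(\kappa-\ell)-\epsilon\ge 0$.

For the second statement, write
\[
q^N\psi^{-1}=\sum_{i,j\ge0}c_i(Q-TV)\,c_j(K)\,q^{N-(i+\kappa-\ell)}\,u^{-i-j}
\]
and use Lemma~\ref{lem:bounds}(ii).
\end{proof}

\subsection{The CSM class}\label{ss:csm}
Under the identification of~\S\ref{ss:nash} for the bundle $E|_W$, the
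equivariant class $\mu_*(e_u(\hT)\cap[\hC])$ is
\[
P(u,w)=\nu_*\big(e_u(K)\,e_{u+w}(Q)\cap\alpha(w)\big)\in A_*W[u,w^{\pm1}]\quad.
\]
The $d$-dimensional component $P(u,w)_d$ is homogeneous of degree $d$ in
$u$ and $w$.

We need two classical facts. Let $\Lambda\subseteq T^*E\times\Abb^1$ be
the closure of the union of the conormal bundles of the fibers
$M_t\subseteq E$, $t\ne 0$, and let $\Lambda_0$ be its fiber over~$0$.
Assume for the moment that $\Bbbk=\Cbb$.
\begin{itemize}
\item (Sabbah, \cite[Th\'eor\`eme~4.3]{Sab}; see also~\cite{Ken2}.) One has
\begin{equation}\label{eq:sabbah}
(-1)^n[\Lambda_0]=\sum_Zn_Z(-1)^{\dim Z}[T^*_ZE]\quad,
\end{equation}
where $Z$ ranges over subvarieties of $C$, $T^*_ZE$ is the conormal
space of $Z$, and $\varphi=\sum_Z n_Z\mathrm{Eu}_Z$ assigns to each point
of $C$ the Euler characteristic of the Milnor fiber of $t:M\to\Abb^1$.
\item (Verdier, \cite[\S8, (SP5)]{Ver}; see also~\cite[\S1]{Sch}.) This
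function $\varphi$, which is the specialization of $\one_V$ to the normal
cone, takes the value $1$ on the vertex $W\subseteq C$.
\end{itemize}
We will only use that~\eqref{eq:sabbah} holds for integers $n_Z$ such
that $\sum_Z n_Z\mathrm{Eu}_Z$ equals $1$ on~$W$. This statement is
algebraic (\cite[Example~4.2.9]{Ful}), and is unaffected by extensions of
algebraically closed fields. So it holds over every $\Bbbk$.

\begin{prop}\label{prop:csm}
The class $P(1,w)-\csm(W)$ involves only negative powers of $w$.
Equivalently, $P(u,1)_d=\csm(W)_d\,u^d+O(u^{d+1})$ for every $d$.
\end{prop}

\begin{proof}
The annihilator $\hT^\perp\subseteq T^*E|_{\hM}$ maps properly and
birationally onto $\Lambda$. So $[\Lambda_0]$ is the push-forward of
$[\hT^\perp|_{\hC}]$. Likewise, $[T_Z^*E]$ is the push-forward of the
annihilator of the Nash bundle of $Z$. These cycles are invariant under
$\Tbb$, and under a second copy of $\mathbb G_m$ that scales the fibers
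of $T^*E$; call the equivariant parameter of this second torus $-u$.

Intersect~\eqref{eq:sabbah} with the zero section of $T^*E$,
equivariantly for both tori. For a subbundle $T$ of $TE$, the
intersection of $T^\perp$ with the zero section is given by the top
Chern class of the quotient $T^\vee$, which is $(-1)^{\rk T}e_u(T)$. So
the signs cancel. Setting $u=1$, we find that $P(1,w)$ is the sum of the
equivariant Chern-Mather classes of the varieties $Z$, with
coefficients~$n_Z$. That is,
\[
P(1,w)=c_*^\Tbb(\varphi)\quad.
\]
Here $c_*^\Tbb$ is Ohmoto's equivariant transformation (\cite{Ohm}). It
is obtained by applying $c_*$ on the finite-dimensional Borel
constructions, which are Zariski locally trivial fibrations over
projective spaces, and dividing by the Chern class of the base. It
commutes with proper push-forward, and sends $\mathrm{Eu}_Z$ to the
equivariant Chern-Mather class of~$Z$.

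The function $\varphi-\one_W$ on $E|_W$ is invariant and vanishes on the
zero section, so it comes from a constructible function on $\Pbb(E|_W)$.
By resolution of singularities, it is an integral combination of
push-forwards of functions $\one_L-\one_Y$. Here $Y$ is nonsingular and
proper over $\Pbb(E|_W)$, and $L$ is the total space of $\cO(-1)$ on
$Y$, with zero section~$Y$ and its proper map to $E|_W$. We have
\[
c_*^\Tbb(\one_L-\one_Y)=c(TY)\left(\frac{1+w-h}{w-h}-1\right)\cap[Y]
=\frac{c(TY)}{w-h}\cap[Y]\quad,
\]
which involves only negative powers of $w$. Since
$c_*^\Tbb(\one_W)=\csm(W)$, the first statement follows. The second is
equivalent to it because $P(u,1)_d=u^dP(1,u^{-1})_d$.
\end{proof}

\subsection{}\label{ss:end}
We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $N$ and $j$ vary, (a) determines the expansion of $\Phi_m$ at $u=0$
for $m\ge 0$. Then (b) determines the expansion at infinity for every
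$m$. This proves uniqueness. For existence, choose a model and set
\[
\Phi_m(u)=\langle\psi(u)^m\rangle\quad.
\]
Part~(a) is Proposition~\ref{prop:master} for $k=1$. By~\eqref{eq:psi}
we have $\psi=1+O(u^{-1})$ at infinity, and (b) follows from
$\psi^m=\sum_j\binom mj(\psi-1)^j$. In particular, $\Phi_m$ does not
depend on the model. Part~(c) is Lemma~\ref{lem:poles}.

For~(d), note that
\begin{equation}\label{eq:PhiP}
\Phi_{-1}(u)=q^\ell\,\rho\left(\frac{c(TV)}{e_{1+u}(TV)}\cap P(u,1)\right)\quad.
\end{equation}
The operator $c(TV)/e_{1+u}(TV)$ does not raise dimensions, is regular at
$u=0$, and takes the value $1$ there. By Proposition~\ref{prop:csm}, the
component of dimension $d+\ell$ of the class in parentheses is
\[
\csm(W)_{d+\ell}\,u^{d+\ell}+O(u^{d+\ell+1})\quad.
\]
By~\eqref{eq:VRR}, $\csm(W)=f^*\csm(X)$. Applying $\rho$ and multiplying
by $q^\ell$ gives~(d).

For~(e), use the model $W=X$ given by the presentation. Apply
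Lemma~\ref{lem:segre} with $k=1$ to
\[
0\to T^*V\otimes\chi\to T^*E\otimes\chi\to E^\vee\to 0\quad,\quad
\hB=\hT^\perp\otimes\chi\quad.
\]
Here $\delta$ is minus the transpose of $ds$, so $\cG=\cY$. Also,
$\hB_0=(E/Q)^\vee$ and $\hB_1=(TV/K)^\vee$. By~\eqref{eq:gysin},
\begin{equation}\label{eq:sY}
\begin{aligned}
\pi_*\big(h^j\cap s(\cY,\cV)\big)
&=\Res_{z=0}\ z^j\,\nu_*\left(\frac{e_{1+z}(K^\vee)\,e_z(Q^\vee)}
{e_{1+z}(T^*V)\,e_z(E^\vee)}\cap\alpha\right)\\
&=\Res_{z=0}\ \frac{z^j}{e_{-1-z}(TV)\,e_z(E^\vee)}\cap P(-1-z,1)\quad.
\end{aligned}
\end{equation}
Since $c(T\cV)=c(TV)\,e_{1+h}(E^\vee)$, part~(e) follows
from~\eqref{eq:sY} and~\eqref{eq:PhiP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grass}]
Let $\Psi=q^N\psi$ and $0\le i\le N$. Apply
Proposition~\ref{prop:master} to $\cG=\cG_{N,1,2N}$ and
$g=c_i(S)\,c(S^\vee)^{-N}$. We have $(1+u)^{-N}q^{2N}\psi=u^{-N}\Psi$ and
\[
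\Delta\prod_au_a^{1-N}=\prod_{a<b}\Big(1-\frac{u_a}{u_b}\Big)\quad.
\]
After reversing the order of the variables, we see that
$\pi_*(c_i(S)\cap\beta)$ is the constant term of
\[
(-1)^i\,s_\lambda(u_1,\dots,u_N)\prod_{a<b}\Big(1-\frac{u_b}{u_a}\Big)\,
\Big\langle\prod_a\Psi(u_a)\Big\rangle\quad,
\]
where $s_\lambda$ is the Schur polynomial of $\lambda=(1^i)$, that is,
the $i$-th elementary symmetric polynomial. By the bialternant formula,
\[
s_\lambda\prod_{a<b}\Big(1-\frac{u_b}{u_a}\Big)
=\det\big(u_b^{\lambda_a-a+b}\big)_{1\le a,b\le N}\quad.
\]
By Lemma~\ref{lem:poles} the bracket is a Laurent polynomial, so we may
expand it at infinity. Write $\Psi=\sum_{j\ge0}\eta_ju^{-j}$ there, with
$\eta_0=1$, and set $\eta_j=0$ for $j<0$. The constant term is then
$(-1)^i\langle\det(\eta_{\lambda_a-a+b})\rangle$. By the Jacobi-Trudi
identity, $(-1)^i\det(\eta_{\lambda_a-a+b})=[u^{-i}]\Psi^{-1}$. Thus
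\[
\pi_*(c_i(S)\cap\beta)=[u^{-i}]\,\big(q^{-N}\Phi_{-1}\big)\quad.
\]
The $d$-dimensional component of the right-hand side of~\eqref{eq:grass}
is therefore
\[
\sum_{i=0}^{N-d}\binom{2N}{N-d-i}\,[u^{-i}]\,\big(q^{-N}\Phi_{-1}\big)_d
=[u^{d-N}]\,\big(q^{2N}q^{-N}\Phi_{-1}\big)_d\quad.
\]
This equals $\csm(X)_d$ by~\eqref{eq:coef}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
Use a model with $W=X$, and let
\[
\theta=\frac{(1+u)^n}{e_u(K)\,e_{1+u}(Q)}
=\sum_{i,j\ge0}c_i(-Q)\,c_j(-K)\,q^{\kappa-i}u^{-i-j}\quad,\quad
\Theta_m=\nu_*(q^n\theta^m\cap\alpha)\quad.
\]
For $m\ge 0$, Lemma~\ref{lem:segre} with $\hB=\hT^m\oplus\cO^n$
and~\eqref{eq:gysin} give
\[
\pi_*\big(h^j(1+h)^{n(m+1)}\cap s(\cP_{m,n},\cV_m)\big)=\Res_{u=0}\ u^j\Theta_m\quad.
\]
Since $\dim F\le n$, $\Theta_m$ is a polynomial in $u^{-1}$ for $m\ge 0$,
as in Lemma~\ref{lem:poles}. Let $d\le\dim X<n$. Taking $j=n-1-d$, we see
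that the $d$-dimensional component of the $m$-th push-forward in the
statement is $[u^{d-n}](\Theta_m)_d$. As $\theta=1+O(u^{-1})$ at
infinity, this is a polynomial in $m\in\Zbb$ of degree $\le n$. So the
sum in the statement computes its value at $m=-1$. But
$\Theta_{-1}=u^{-n}P(u,1)$, and this value is $\csm(X)_d$ by
Proposition~\ref{prop:csm}.
\end{proof}

\subsection{}\label{ss:aluffi}
Aluffi's formula now reduces to the residue theorem.

\begin{proof}[Proof of Corollary~\ref{cor:aluffi}]
We use Theorem~\ref{thm:main}(e) in the form~\eqref{eq:sY}. Separating the
components of each dimension, we can make that identity homogeneous:
\[
\pi_*\Big(h^j\cap\sum_iw^{-i}s^{(i)}\Big)
=\Res_{z=0}\ \frac{z^j}{e_{-w-z}(TV)\,e_z(E^\vee)}\cap P(-w-z,w)\quad.
\]
This holds for all $j\ge 0$, and for each power of $w$ separately. Hence
we may replace $h^j$ and $z^j$ by any power series, and substitute
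$w=-1-h$ on the left and $w=-1-z$ on the right. The right-hand side
of~\eqref{eq:aluffi} is therefore
\[
\Res_{z=0}\ \frac{e_{1+z}(E^\vee)}{(1+z)\,e_z(E^\vee)}\cap P(1,-1-z)
=\Res_{w=-1}\ \frac{e_w(E)}{w\,e_{1+w}(E)}\cap P(1,w)\quad.
\]
The only finite poles of the last function are $-1$ and $0$. The two
residues add up to the coefficient of $w^{-1}$ at infinity, which is
$\csm(X)$ by Proposition~\ref{prop:csm}.

It remains to compute the residue at $0$. The class $e_w(E)\cap P(1,w)$
is the equivariant intersection of $\mu_*(c(\hT)\cap[\hC])$ with the zero
section of $E|_X$. So it is a polynomial in~$w$, whose value at $0$ is
the ordinary intersection. The bundles $\hT$ and $TV$ are isomorphic away
from the principal divisor $\hC$. Hence
$c(\hT)\cap[\hC]=c(TV)\cap[\hC]$ in the ordinary Chow group $A_*\hC$, by
excision and~\cite[Proposition~2.6(c)]{Ful}. Now $\mu_*[\hC]=[C]$, and
the intersection of $[C]$ with the zero section is $\Zbb(s)$
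(\cite[\S14.1]{Ful}). The residue at $0$ is thus
$c(TV)\,c(E)^{-1}\cap\Zbb(s)$, and~\eqref{eq:aluffi} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Sharpness of the bounds}\label{s:sharp}

\subsection{}
We first show that $\dim TX$ is the exact threshold in
Theorems~\ref{thm:grass} and~\ref{thm:poly}.

\begin{prop}\label{prop:sharpN}
Let $N\ge 1$ and $X=\Spec\Bbbk[x_0,\dots,x_N]/(x_0^2,\dots,x_N^2)$, so
that $\dim TX=N+1$ and $\csm(X)=1\in A_*X=\Zbb$. Then the right-hand
sides of~\eqref{eq:grass} and~\eqref{eq:poly} both equal $1+(-1)^N$.
\end{prop}

\begin{proof}
Consider first the single equation $x^2=0$ in $\Abb^1$. Then $M$ is the
cone $x^2=ty$, and the tangent lines to its fibers have slope $2x/t$. So
$\hM$ is the blow-up of the ideal $(x,t)$. It has two charts, with
coordinates $(t,z)$ and $(y,z')$, where $z=x/t=1/z'$ and $t=yz'^2$. Thus
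$[\hC]=[D]+2[L]$, where $D\cong\Pbb^1$ has coordinate $z$ and
$L=\{z'=0\}\cong\Abb^1$ has coordinate $y$. The torus scales both $z$
and $y$ with weight one.

There are two fixed points: $p_1=\{z=0\}\in D$, where $\kappa=1$, and
$p_0=D\cap L$, where $\kappa=0$. We have $w[D]=[p_1]-[p_0]$ and
$w[L]=[p_0]$. Hence we may take $\alpha=[p_0]+[p_1]$.

For $X\subseteq\Abb^{N+1}$, the variety $\hM$ is the fiber product over
$\Abb^1$ of $N+1$ copies of this surface. Indeed, the fiber product is
flat over $\Abb^1$, so it is the closure of its part over $t\ne 0$. Thus
$F=\{p_0,p_1\}^{N+1}$, $\alpha=[F]$, $\psi=q^\kappa$, and
\[
\Phi_m=(1+q^m)^{N+1}\quad.
\]
As $\psi$ is a polynomial in $u^{-1}$, the first conclusion of
Lemma~\ref{lem:poles} holds here for every~$N$. So the proofs of
Theorems~\ref{thm:grass} and~\ref{thm:poly} remain valid, except for the
use of~\eqref{eq:coef}. They show that both right-hand sides equal
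\[
[u^{-N}]\,q^N(1+q^{-1})^{N+1}=\sum_{j=0}^{N+1}\binom{N+1}j\binom{N-j}N
=1+(-1)^N\quad.\qedhere
\]
\end{proof}

\subsection{}
A point of $\cG_{k,m,N}$ involves $km$ tangent vectors. One could hope
that a bounded number of them would be enough, so that for example
$\Pbb(TX\oplus\cO^N)$ alone would yield the CSM class. This is not so.

\begin{prop}\label{prop:sharpm}
Let $n\ge 2$, and let $X\subseteq\Pbb^n$ be a hypersurface with isolated
singularities. If $km<n$, then for every $N$ the push-forwards of
$s(\cG_{k,m,N},\cV)$ and $\cf(\cG_{k,m,N})$ to
$\cV=\Gr_k((T\Pbb^n)^m\oplus\cO^N)$ depend only on the degree of $X$.
\end{prop}

\begin{proof}
The scheme $\cG_{k,m,N}$ is the zero-scheme, in the divisor of $\cV$
lying over $X$, of a section of $(S^\vee)^m\otimes\cO(X)$. So it is
locally defined in $\cV$ by $1+km$ equations. Its part over the
nonsingular locus of $X$ is empty or has codimension $1+km$. Its part
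over the singular points has codimension $n\ge 1+km$. The equations
therefore form a regular sequence. With
$B=\cO(X)\oplus((S^\vee)^m\otimes\cO(X))$, the Segre class pushes forward
to $c(B)^{-1}c_{\mathrm{top}}(B)\cap[\cV]$, which depends only on
$\deg X$.
\end{proof}

A nonsingular quadric and a quadric with one singular point have
different Euler characteristics. Hence no formula built from these
classes with $km<n$, Chern classes of $S$ and of the ambient variety,
and push-forwards can compute the CSM classes of all subschemes
of~$\Pbb^n$. In particular, the number $n$ of tangent vectors in
Theorem~\ref{thm:emb} is the least possible.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
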